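\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}}
\newcommand{\cn}{\mathbb{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
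\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Classification of generalized gauge actions]{Classification of generalized gauge actions on C*-algebras of branched self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be an iterated function system of injective contractions with a finite, non-empty set of branched points. A family of Dini-continuous potentials defines a generalized gauge action on the Kajiwara--Watatani algebra $\CO_\Gamma$, whose KMS states undergo a phase transition. We show that, for non-lattice potentials, the phase diagram and K-theory form a complete invariant. Two such actions are cocycle conjugate if and only if they have the same critical inverse temperature, the same number of branched points, and isomorphic K-theory with the class of the unit. The result follows from a classification, by KK-theory, of a class of flows whose Hamiltonians satisfy an exponential Weyl law. These flows have KMS states of type I, so they neither have the Rokhlin property nor absorb the Jiang--Su algebra equivariantly.
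\end{abstract}

\maketitle

\section{Introduction}

The dynamics on a self-similar set may branch: two maps of its iterated function system $\Gamma$ can send one point to the same place. The Kajiwara--Watatani algebra $\CO_\Gamma$ \cite{KW} was built to record this branching, and Izumi, Kajiwara and Watatani found that the KMS states of the gauge action do record it \cite{IKW}. De Castro \cite{dC2} extended their result to the generalized gauge actions $\sigma^H$ defined by a family $H$ of potentials. Under an escape condition, he showed that a Ruelle operator determines a critical inverse temperature $\beta_c$. There is no KMS state below $\beta_c$ and exactly one at $\beta_c$, and above $\beta_c$ the extreme KMS states correspond to the branched points. The gauge action of systems with large overlaps was treated recently in \cite{MMS}.

This phase diagram is invariant under cocycle conjugacy, which identifies flows that differ by an isomorphism and a bounded perturbation of the Hamiltonian. One would like to know what else $\sigma^H$ remembers of $\Gamma$ and $H$. Szab\'o classified Rokhlin flows on Kirchberg algebras \cite{Sz1} (see also \cite{GS2}), but those have no KMS states. Kishimoto asked whether the quasi-free flows on $\CO_2$ that have a KMS state are determined by its inverse temperature, and Neagu proved this for generic parameters \cite{Ne}. None of these results applies in the presence of a branched point. In that case $\sigma^H$ has a phase transition and KMS states of type I, and the latter prevent it from absorbing the trivial flow on the Jiang--Su algebra.

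Our main goal is to classify these flows. We prove that, for systems with a branched point and non-lattice potentials, the critical inverse temperature, the number of branched points and the K-theory of $\CO_\Gamma$ determine $\sigma^H$ up to cocycle conjugacy (see Theorem~\ref{thm:main}). No separation or escape condition is needed. For instance, up to a change of the unit of time, all non-lattice potentials for the tent map give a single flow, and the same flow comes from systems on cubes of every dimension.

Our second goal is the abstract theorem behind this (see Theorem~\ref{thm:abstract}). Each branched point gives an irreducible representation with a Hamiltonian of compact resolvent. A renewal theorem shows that the eigenvalues obey an exponential Weyl law, whose limit is the critical KMS state. The Weyl law defines a $2$-norm that sees all energies at once. For this norm we classify the flows spatially, by joining the type I representations at finite energy to the injective III$_1$ factor at infinite energy. We then pass to the operator norm by KK-theory. This last step follows the trace-kernel strategy of Schafhauser \cite{Sch} and of Carri\'on, Gabe, Schafhauser, Tikuisis and White \cite{CGSTW}, which Gardella adapted to discrete groups \cite{Ga}, and it rests on the stable uniqueness theorem of Gabe and Szab\'o \cite{GS1}. We do not treat unbranched systems, lattice potentials (which include the ordinary gauge action) or the Toeplitz algebras.

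Section~\ref{sec:prelim} fixes notation and states the results that we quote. Section~\ref{sec:weyl} introduces Weyl flows and classifies them in $2$-norm, and Section~\ref{sec:lift} classifies them up to cocycle conjugacy. In Section~\ref{sec:gauge} we show that generalized gauge actions are Weyl flows, and we end with the main theorem and examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Iterated function systems}

Let $\Gamma=(\gamma_1,\dots,\gamma_d)$ be injective contractions of a compact metric space $K=\bigcup_i\gamma_i(K)$ with more than one point. Then $K$ has no isolated points. Its box dimension is finite, and hence so is its covering dimension $\dim K$. If $x=\gamma_i(y)=\gamma_j(y)$ with $i\ne j$, then $x$ is a \emph{branched point} and $y$ is a \emph{branched value}. These form the sets $B_\Gamma$ and $C_\Gamma$.

\begin{definition}
A \emph{weighted system} is a pair $(\Gamma,H)$, where $C_\Gamma$ is finite and $H=(h_1,\dots,h_d)$ consists of functions $h_j>1$ on $K$ such that $\log h_j$ is Dini-continuous and $h_i(x)=h_j(x)$ whenever $x=\gamma_i(y)=\gamma_j(y)$.
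\end{definition}

For a word $w=i_1\cdots i_n$ put $\gamma_w=\gamma_{i_1}\circ\dots\circ\gamma_{i_n}$. Define $S_j=\log h_j\circ\gamma_j$ and $S_{uw}=S_u\circ\gamma_w+S_w$, and fix constants with $0<S_-\le S_j\le S_+$. By the Dini condition there is a bounded function $\Omega$, with $\Omega(r)\to0$ as $r\to0$, such that
\begin{equation}\label{eq:dini}
|S_w(y)-S_w(y')|\le\Omega(\operatorname{dist}(y,y'))\qquad\text{for all words }w.
\end{equation}
The \emph{period} of a non-empty word $w$ is the value of $S_w$ at the fixed point of $\gamma_w$. We call $(\Gamma,H)$ \emph{non-lattice} if the periods generate a dense subgroup of $\rn$.

Let $\CL_\beta a=\sum_je^{-\beta S_j}a\circ\gamma_j$. There is a unique $\beta_c>0$ for which $\CL_{\beta_c}$ has spectral radius $1$. It has a strictly positive fixed function $k\in C(K)$ and a unique fixed probability measure $\nu$, and we normalize $\nu(k)=1$ \cite{FL,dC2}. The measure $\nu$ is the image, under the code map $\Sigma_d=\{1,\dots,d\}^{\mathbb N}\to K$, of a probability measure $\tilde\nu$ for which prefixing $w$ has Radon--Nikodym derivative $e^{-\beta_cS_w}$. We regard functions on $K$ as functions on $\Sigma_d$. Note that $\nu$ has full support.

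\subsection{Kajiwara--Watatani algebras}

A \emph{path} of length $n$ from $y$ is a tuple $\mu=(x_n,\dots,x_0)$ with $x_0=y$ and $x_{i+1}\in\{\gamma_j(x_i)\}_j$. Its endpoint is $r(\mu)=x_n$, and its \emph{terminal segments} are the paths $(x_n,\dots,x_i)$. Every word $w$ represents a path $\mu$ from $y$, whose \emph{energy} $S(\mu)=S_w(y)$ does not depend on the representing word.

The algebra $\CO_\Gamma$ is the Cuntz--Pimsner algebra of the correspondence $X$ over $C(K)$ of continuous functions on the paths of length one. The module $X^{\otimes n}$ consists of the continuous functions $\xi$ on the paths of length $n$. Writing $\xi_w(y)$ for the value at the path represented by $w$, the inner product is $\sum_w\bar\xi_w\zeta_w$. The covariance ideal is $C_0(K\setminus B_\Gamma)$ \cite{KW,dC2}. We write $s_\xi$ for the generators. The \emph{generalized gauge action} $\sigma^H$ fixes $C(K)$ and satisfies $\sigma^H_t(s_\xi)=s_{e^{itS}\xi}$. The algebra $\CO_\Gamma$ is nuclear and satisfies the UCT \cite{Kat}. The formula $s_\xi=\sum_ws_w\xi_w$ embeds it in the Cuntz algebra $\CO_d\supseteq C(\Sigma_d)$, by gauge-invariant uniqueness (see \cite{dC1}).

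The fibre $\CF_y$ of the Fock module $\CF=\bigoplus_nX^{\otimes n}$ has an orthonormal basis indexed by the paths from $y$. It carries a representation $\pi_y$ of the Toeplitz algebra $\CT_\Gamma$, in which the flow is implemented by the operator $D_y$ of multiplication by $S$. For $b\in B_\Gamma$, the representation $\pi_b$ factors through $\CO_\Gamma$. Its vacuum vector is cyclic and spans the joint kernel of the $s_\xi^*$, $\xi\in X$, and $C(K)$ acts on this vector by evaluation at $b$. So the $\pi_b$ are irreducible and pairwise inequivalent.

Let $\CL'_\beta a(y)=\sum e^{-\beta S(\mu)}a(r(\mu))$, the sum running over the paths of length one from $y$. For $\beta>0$, restriction to $C(K)$ identifies the $\beta$-KMS states of $\sigma^H$ with the probability measures $\tau$ such that $\tau-(\CL'_\beta)^*\tau$ is a positive measure concentrated on $B_\Gamma$ \cite{LN,dC2}.

\subsection{Flows and cocycle morphisms}\label{sub:flows}

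Let $\alpha$ be a flow. An element $x$ \emph{has energy $\lambda$} if $\alpha_t(x)=e^{i\lambda t}x$ for all $t$. It has energy $\lambda$ \emph{up to $\eps$} if $\|\alpha_t(x)-e^{i\lambda t}x\|\le\eps$ for $|t|\le1$. The word \emph{spectrum} refers to the Arveson spectrum, normalized so that energy $\lambda$ means spectrum $\{\lambda\}$.

A \emph{cocycle morphism} $(\phi,u):(A,\alpha)\to(B,\delta)$ is a $*$-homomorphism $\phi$ together with a norm-continuous unitary $\delta$-cocycle $u$ such that $\phi\circ\alpha_t=\Ad u_t\circ\delta_t\circ\phi$. It is a \emph{cocycle conjugacy} if $\phi$ is bijective. Conjugating it by a unitary $w$ gives $(\Ad w\circ\phi,\,wu_t\delta_t(w^*))$. Every norm-continuous cocycle is conjugate, by a unitary close to $1$, to the cocycle of a bounded self-adjoint perturbation of the generator \cite{Ki}. In particular, such cocycles lift from quotients and are homotopic to the trivial cocycle.

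We write $B_\infty$ for the algebra of bounded sequences in $B$ on which the flow is equicontinuous, modulo null sequences. The \emph{diagonal argument} is the following standard remark. If countably many conditions of the form $\limsup_nf_n(x_n)=0$ can be satisfied approximately, finitely many at a time, by uniformly bounded sequences, then they can be satisfied exactly. In each application, the conditions include the behaviour under the flow for $|t|\le1$, or a common modulus of continuity. This makes the solution equicontinuous.

\begin{theorem}[{\cite[Theorems C and 4.10]{Sz2}}]\label{thm:inter}
Let $A$ and $B$ be unital and separable, and consider unital cocycle morphisms.
\begin{enumerate}[(i)]
\item If a morphism $A\to B_\infty$ is unitarily equivalent to its reindexing by every map $\mathbb N\to\mathbb N$ that tends to infinity, then it is unitarily equivalent to a morphism $A\to B$.
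\item If both compositions of two morphisms $A\to B$ and $B\to A$ are approximately inner, then each of the two is approximately unitarily equivalent to a cocycle conjugacy.
\end{enumerate}
\end{theorem}

\subsection{Kasparov theory}

For non-separable $C$, we let $KK(A,C)$ be the inductive limit over the separable subalgebras of $C$. If $A$ is separable and nuclear, this functor of $C$ has six-term exact sequences for all extensions \cite{Sk}. For separable algebras with flows, the forgetful map $KK^\rn(A,C)\to KK(A,C)$ is bijective \cite[\S5]{Ka2}. Every class is represented by a \emph{Cuntz pair}, that is, by two cocycle morphisms into the multipliers of $C\otimes\CK$, with strictly continuous cocycles, that agree modulo $C\otimes\CK$ \cite[\S1]{GS1}.

An \emph{$A$-$C$ correspondence} will mean a countably generated Hilbert $C$-module $Y$ with a compatible flow and an equivariant, possibly degenerate, representation $\eta$ of $A$. We use the main theorem of \cite{GS1} in the following form. Its hypothesis that the pair be anchored holds because the cocycles are homotopic to the trivial one.

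\begin{theorem}\label{thm:GS}
Let $A$ and $C$ be separable. Let $(\phi,u)$ and $(\psi,v)$ be cocycle morphisms from $A$ to the multipliers of $C$, with $\phi-\psi$, $u-1$ and $v-1$ taking values in $C$. If their class in $KK(A,C)$ vanishes, then there are a correspondence $(Y,\eta)$ and unitaries $w_n\in1+\CK(C\oplus Y)$ such that the conjugates of $(\phi\oplus\eta,u\oplus1)$ by $w_n$ converge to $(\psi\oplus\eta,v\oplus1)$, pointwise in norm and uniformly for $t$ in compact sets.
\end{theorem}

\subsection{Factors of type III$_1$}\label{sub:III}

Let $\CM$ be an injective III$_1$ factor with separable predual and a faithful normal state $\varphi$. By \cite{Co,Ha}, $\CM$ is unique and is an infinite tensor product of matrix algebras. So there are matrix subfactors $F_k$ and faithful normal conditional expectations $\mathcal E_k:\CM\to F_k$ such that $\mathcal E_k(a)\to a$ $*$-strongly and $\varphi_k=\varphi\circ\mathcal E_k\to\varphi$ in norm. Any two faithful normal states on $\CM$ are approximately unitarily equivalent \cite{CS}.

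We also use the following facts from \cite[\S4]{AH} on the Ocneanu ultrapower $\CM^\CU$. It is a III$_1$ factor whose faithful normal states are all unitarily equivalent. The modular group of $\varphi^\CU$ can be computed termwise, from $\varphi$ or from any sequence of faithful states converging to $\varphi$ in norm. Its centralizer is given by the sequences with $\|[x_n,\varphi]\|\to0$. The sequences that are equicontinuous in norm under the modular group are $\sigma$-weakly dense.

\section{Weyl flows}\label{sec:weyl}

\begin{definition}
Let $\beta>0$ and $m\ge1$. A \emph{Weyl system of type $(\beta,m)$} is a unital separable nuclear C*-algebra $A$ with a flow $\alpha$ and the following data.
\begin{enumerate}[(i)]
\item A $\beta$-KMS state $\varphi_A$ whose GNS representation generates a III$_1$ factor $\CM_A$.
\item Unital representations $\pi_j$ on $\CH_j$, for $j=1,\dots,m$, in which $\alpha_t$ is implemented by $e^{itD_j}$. Each $D_j$ is bounded below and has compact resolvent, and
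\begin{equation}\label{eq:weyl}
\lim_{E\to\infty}e^{-\beta E}\Tr\big(\pi_j(a)1_{(-\infty,E]}(D_j)\big)=\varphi_A(a)\qquad(a\in A).
\end{equation}
\end{enumerate}
\end{definition}

Put $D=D_A=\bigoplus_jD_j$, $P_E=1_{(-\infty,E]}(D)$ and $\CR=\bigoplus_j\mathcal B(\CH_j)$. We suppress the map $A\to\CR$ from the notation. For $x\in\CR$ define
\[
|x|_E^2=e^{-\beta E}\Tr(x^*xP_E),\qquad\|x\|_2=\sup_E|x|_E,\qquad|x|_\infty=\limsup_{E\to\infty}|x|_E.
\]
These seminorms are invariant under the flow and dominated by a multiple of the norm, and $|a|_\infty^2=m\varphi_A(a^*a)$ for $a\in A$. We have $|yx|_E\le\|y\||x|_E$. If $y$ has spectrum in $[-R,R]$, then also $|xy|_E\le e^{\beta R/2}\|y\||x|_{E+R}$.

Let $\CS$ be the C*-algebra of bounded sequences in $\CR$ on which $\Ad e^{itD}$ is equicontinuous. Elements with compact spectrum are dense in $\CS$, so the inequalities above show that
\[
\CI=\{x:\|x_n\|_2\to0\},\qquad\CI_{(E_n)}=\Big\{x:\sup_{E\ge E_n}|x_n|_E\to0\Big\},\qquad\CI_\infty=\{x:|x_n|_\infty\to0\}
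\]
are closed two-sided ideals. Put $\CS_0=\CS/\CI$ and $\CS_\infty=\CS/\CI_\infty$. Let $Q_A\subseteq\CS_0$ and $Q_A^\infty\subseteq\CS_\infty$ be the images of $A_\infty$, and let $J_A$ be the kernel of $A_\infty\to Q_A$.

Suppose that $(x_n)$ is bounded in $\CM_A$ and that $\alpha_t(x_n)-e^{i\lambda t}x_n\to0$ $*$-strongly for each $t$. By Kaplansky's theorem and averaging over $t\in[0,1]$, it differs from an equicontinuous sequence in $A$ by a $*$-strongly null sequence. It therefore defines an element of $Q_A^\infty$ of energy $\lambda$.

\begin{definition}
A Weyl system is a \emph{Weyl flow} if the following conditions hold.
\begin{enumerate}
\item[(W1)] $A$ is simple, $\varphi_A$ is its only $\beta$-KMS state, and the $\pi_j$ are irreducible and pairwise inequivalent.
\item[(W2)] There is an invariant state $\omega$ with the following property. Given a finite set $F\subseteq A$, $\eps>0$ and $n\ge1$, there are arbitrarily large $\lambda$ for which some row $w\in M_{1,n}(A)$ has energy $\lambda$ up to $\eps$ and satisfies $w^*w=1_n$ and $\|w^*aw-\omega(a)1_n\|\le\eps$ for $a\in F$.
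\item[(W3)] There is $N$ such that, for every self-adjoint $e\in J_A$ of energy $0$ and every $\lambda\in\rn$, there are $z_1,\dots,z_N\in A_\infty$ of energy $\lambda$ with $\sum_iz_i^*z_i=e^2$ and $ez_i=0$.
\end{enumerate}
\end{definition}

Fix $(\beta,m)$ until the end of Section~\ref{sec:lift}. By \eqref{eq:weyl}, the $n$-th eigenvalue of $D_j$ is $\beta^{-1}\log n+o(1)$. We use ordered eigenbases to identify the Hilbert spaces of all Weyl systems. Any two Hamiltonians $D_A$ and $D_B$ then commute and differ by a compact operator. They define the same $\CS$, $\CI$ and $\CI_\infty$, and the same flow on $\CS_\infty$. Moreover \eqref{eq:weyl} holds with either one. From now on $(B,\delta)$ denotes a Weyl flow.

\begin{lemma}\label{lem:Q}
Let $x\in\CS$. If $|x_n-b_n|_\infty\to0$ for some bounded sequence $(b_n)$ in $B$, then the class of $x$ in $\CS_0$ lies in $Q_B$.
\end{lemma}

\begin{proof}
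We first approximate a finite rank $y\in\CR$ in $\|\cdot\|_2$ by elements of $B$ of norm at most $\|y\|$. The $\pi_j$ and the GNS representation of $\varphi_B$ are mutually disjoint. So Kaplansky's theorem gives $d_l\in B$ with $\|d_l\|\le\|y\|$, $d_l\to y$ strongly and $\varphi_B(d_l^*d_l)\to0$. Then $|d_l-y|_E\to0$ uniformly on each half-line $E\le E_0$, and $|d_l-y|_\infty\to0$. Given $\eps>0$, we pass to a subsequence such that $|d_l-y|_E\le\eps$ outside pairwise disjoint intervals. The mean of $L$ terms is then within $\eps+O(1/L)$ of $y$.

Apply this to $y=(x_n-b_n)P_{E_n}$ with $E_n$ large. We obtain a bounded sequence $b'$ in $B$ with $\|x_n-b'_n\|_2\to0$. For $f\in L^1(\rn)$, the convolution $f*b'$ along the flow is equicontinuous and agrees with $f*x$ modulo $\CI$. Since $x$ is a norm limit of elements $f*x$ and $Q_B$ is closed, the result follows.
\end{proof}

For $\theta>0$ put $p_l=1_{[l\theta,(l+1)\theta)}(D)$. A bounded sequence $(x_n)$ in $\CR$ is \emph{diagonal} if, for some $\theta_n\to0$, each $x_n$ commutes with the projections $p_l$ of mesh $\theta_n$. Such a sequence lies in $\CS$ and has energy $0$ modulo null sequences.

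\begin{lemma}\label{lem:blocks}
Let $A$ be a Weyl system.
\begin{enumerate}[(i)]
\item If a unitary of $\CS_\infty$ has energy $r$, then $r=0$ and it is represented by a diagonal sequence of unitaries.
\item Let $p\in Q_A^\infty$ and $p'\in Q_B^\infty$ be projections of energy $0$, represented by $(a_n)$ and $(b_n)$, with $\varphi_A(a_n)-\varphi_B(b_n)\to0$. Then $p$ and $p'$ are equivalent through an element of $\CS_\infty$ of energy $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By smoothing and the diagonal argument, a contraction of energy $r$ is represented by contractions $x_n$ with spectrum in $[r-\eps_n,r+\eps_n]$, where $\eps_n\to0$. If $r<0$, then $\Tr(x_n^*x_nP_E)\le\Tr P_{E+r/2}$ for large $n$, so the element is not an isometry, by \eqref{eq:weyl}. Taking adjoints excludes $r>0$ for a unitary.

Let $r=0$ and $\theta_n=\eps_n^{1/2}$. The operator $x_n-\sum_lp_lx_np_l$ kills the eigenvectors of $D$ whose eigenvalue is at distance more than $\eps_n$ from $\theta_n\mathbb Z$. By \eqref{eq:weyl}, its seminorm $|\cdot|_\infty$ tends to $0$. So the element has a diagonal representative. The blocks are finite-dimensional, so polar decomposition gives (i), and functional calculus represents $p$ and $p'$ by diagonal projections $q_n$ and $q'_n$ of the same mesh.

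On each $\CH_j$, the Cauchy--Schwarz inequality gives
\[
\sum_{l\theta_n\le E}|\Tr((q_n-a_n)p_l)|\le Ce^{\beta E}|q_n-a_n|_{E+1},
\]
and \eqref{eq:weyl} gives $\Tr(a_np_l)/\Tr(p_l)\to\varphi_A(a_n)$ as $l\to\infty$. The same holds for $q_n'$ and $b_n$. Hence
\[
\lim_{n\to\infty}\limsup_{E\to\infty}e^{-\beta E}\sum_{l\theta_n\le E}|\rank q_np_l-\rank q'_np_l|=0.
\]
For (ii), choose in each block a partial isometry of maximal rank from the range of $q_n$ to that of $q'_n$.
\end{proof}

\begin{proposition}\label{prop:exist}
For every Weyl system $A$ there is a sequence of unitaries $W$, diagonal with respect to $D_A$, such that $WAW^*\subseteq Q_B$.
\end{proposition}

\begin{proof}
Take $F_k$, $\mathcal E_k$ and $\varphi_k$ in $\CM_A$ as in Subsection~\ref{sub:III}. Choose unitaries $u_{k,n}\in\CM_A$ and isomorphisms $\Phi_{k,n}:\CM_A\to\CM_B$ that carry $\varphi_k$ to within $1/n$ of $\varphi_A$ and $\varphi_B$, respectively. Fix $k$, and let $f_{ij}$ be matrix units of $F_k$ that are eigenvectors of the modular group of $\varphi_k$. The sequences $(\Ad u_{k,n})_n$ and $(\Phi_{k,n})_n$ define unital homomorphisms $\rho_k:F_k\to Q_A^\infty$ and $\rho'_k:F_k\to Q_B^\infty$, and $\rho_k(f_{ij})$ has the same energy as $\rho'_k(f_{ij})$.

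Lemma~\ref{lem:blocks}(ii) gives a partial isometry $v$ of energy $0$ from $\rho_k(f_{11})$ to $\rho'_k(f_{11})$. The unitary $\sum_i\rho'_k(f_{i1})v\rho_k(f_{1i})$ has energy $0$ and conjugates $\rho_k$ to $\rho'_k$. Represent it by a diagonal sequence of unitaries $(W_{k,n})_n$.

Now let $n(k)$ grow fast, and put $u_k=u_{k,n(k)}$ and $W'=(W_{k,n(k)})_k$. Since $\|[u_k,\varphi_A]\|\to0$, the $u_k$ define a unitary $u\in Q_A^\infty$ of energy $0$. For $a\in A$, we have $u_k(a-\mathcal E_k(a))u_k^*\to0$ strongly. If $n(k)$ grows fast enough, it follows for all $a$ in a countable dense set that $W'uau^*W'^*$ is asymptotic in $|\cdot|_\infty$ to a bounded sequence in $B$, namely to Kaplansky approximants of $\Phi_{k,n(k)}(\mathcal E_k(a))$. Let $W$ be a diagonal sequence of unitaries representing $W'u$, and apply Lemma~\ref{lem:Q}.
\end{proof}

\begin{corollary}\label{cor:KK}
For every separable $A$ we have $KK^*(A,Q_B)=0$. For every unitary $w\in Q_B$, the unitary $w\oplus1$ is homotopic to $1$ in $M_2(Q_B)$.
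\end{corollary}

\begin{proof}
Choose rationally independent $\lambda_1,\lambda_2$ with $e^{-\beta\lambda_1}+e^{-\beta\lambda_2}=1$. Consider the Toeplitz--Cuntz algebra on two isometries $s_1,s_2$ of energies $\lambda_1,\lambda_2$, with $m$ copies of its Fock representation. After adding a constant to the Hamiltonian, it is a Weyl system. This is classical, and it is also the case of constant potentials on a Cantor set in Propositions~\ref{prop:renewal} and~\ref{prop:KMS}, whose proofs do not use this section. Let $W$ be given by Proposition~\ref{prop:exist}.

The map $\Psi_0(y)=\sum_{n\ge0}s_2^ns_1ys_1^*s_2^{*n}$ is an equivariant endomorphism of $\CR$, and its $n$-th term has $2$-norm at most $e^{-\beta n\lambda_2/2}\|y\|_2$. Hence $\Psi=\Ad W\circ\Psi_0\circ\Ad W^*$ is an endomorphism of $\CS_0$, and it preserves $Q_B$ by Lemma~\ref{lem:Q}. The isometries $t_i=Ws_iW^*\in Q_B$ have orthogonal ranges, and $\Psi(x)=t_1xt_1^*+t_2\Psi(x)t_2^*$. So $\Psi_*=\mathrm{id}+\Psi_*$ on $KK^*(A,Q_B)$, and this group vanishes. The last claim holds because $K_1(Q_B)=0$ and $Q_B$ is properly infinite.
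\end{proof}

\begin{definition}
A unital cocycle morphism $(\phi,u):A\to Q_B$ is \emph{spatial} if there is a unitary $W\in\CS_0$ such that $\phi(a)=WaW^*$ and $u_te^{itD_B}=We^{itD_A}W^*$. A morphism into $B$ or $B_\infty$ is spatial if its image in $Q_B$ is.
\end{definition}

Spatial morphisms are preserved by unitary conjugation and by reindexing, and a composition of spatial morphisms between Weyl flows is spatial. Let $c_t=e^{it(D_A-D_B)}$. Since $c_t-1$ is compact, $c_t\in Q_B$ by Lemma~\ref{lem:Q}. So the unitary of Proposition~\ref{prop:exist} gives a spatial morphism $(\Ad W,c):A\to Q_B$, which we call \emph{standard}.

The next lemma joins an intertwiner at infinite energy to an intertwiner at finite energy.

\begin{lemma}\label{lem:patch}
Let $A$ be a Weyl system. Every unitary $z\in\CS_\infty$ of energy $0$ that commutes with $A$ lifts to a unitary in $\CS_0$ that commutes with $A$ and with all $e^{itD_A}$.
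\end{lemma}

\begin{proof}
Represent $z$ by a diagonal sequence of unitaries $z_n$ of mesh $\theta_n\le1$. Choose $(E_n)$ such that $[z,A]\subseteq\CI_{(E_n)}$. Fix $L\ge1$, $\eps>0$ and a smooth increasing function $\chi$ that is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Put
\[
f_n=\chi\big((\theta_n\lfloor D_A/\theta_n\rfloor-E_n)/L\big).
\]
Then $f=(f_n)$ commutes with $z$ and $f\,\CI_{(E_n)}\subseteq\CI$. For $a\in A$, the norm of $[f,a]$ in $\CS_0$ tends to $0$ as $L\to\infty$.

By the pigeonhole principle, there is an arc of length $\eps$ on the circle whose spectral projection $r_n$ for $z_n$ satisfies $\Tr(r_nP_{E_n+L+1})\le\eps\Tr P_{E_n+L+1}$. Let $g_n$ be a continuous function on the circle, with $|g_n|\le2\pi$, that is a branch of the argument outside this arc. We take the $g_n$ from a compact family of functions. Then $h=(g_n(z_n))$ commutes with $A$ modulo $\CI_{(E_n)}$. Put
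\[
x=e^{ifh}\,(1-f+fe^{-ih}z).
\]
This is a diagonal normal contraction, equal to $1$ where $f=0$ and to $z$ where $f=1$. So $x_n-z_n$ has finite rank. It is unitary outside $r_n$, and hence $\|1-x_n^*x_n\|_2^2\le C\eps e^{\beta L}$.

In $\CS_0$ we have $[fh,a]=[f,a]h$ and $[fe^{-ih}z,a]=[f,a]e^{-ih}z$. Therefore $\|[x,a]\|\le(2\pi+2)\|[f,a]\|$ there. Let $L\to\infty$ and $\eps e^{\beta L}\to0$, and apply the diagonal argument.
\end{proof}

\begin{proposition}\label{prop:unique}
If $A$ is a Weyl flow, then any two spatial morphisms $A\to Q_B$ are unitarily equivalent in $Q_B$.
\end{proposition}

\begin{proof}
Let $(\phi_i,u_i)$, $i=1,2$, be implemented by $W_i\in\CS_0$. We first show that they are unitarily equivalent in $Q_B^\infty$. Fix a free ultrafilter $\CU$ and put $\chi=\varphi_B^\CU$. The algebra $Q_B^\infty$ maps onto a $\sigma$-weakly dense subalgebra of $\CM_B^\CU$, on which $\delta_t$ is the modular automorphism at time $-\beta t$.

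By Connes' converse cocycle theorem, each $u_i$ defines a faithful normal weight, which is finite by Subsection~\ref{sub:flows}. Normalizing, we obtain states $\chi_i$ and real numbers $r_i$ with Connes cocycles $[\chi_i:\chi]_{-\beta t}=e^{ir_it}u_i(t)$. By (W1), $\chi_i\circ\phi_i=\varphi_A$. So $\phi_i$ extends to a normal embedding of $\CM_A$, and by Takesaki's theorem there is a $\chi_i$-preserving conditional expectation $\mathcal P_i$ onto its range.

Put $\chi_{i,k}=\varphi_k\circ\phi_i^{-1}\circ\mathcal P_i$. Its modular group preserves $\phi_i(F_k)$. So it is the tensor product of $\varphi_A|_{F_k}$ with a faithful state on the relative commutant, and this commutant is isomorphic to $\CM_B^\CU$. Hence there is a unitary $v_k$ that conjugates $\phi_1|_{F_k}$ to $\phi_2|_{F_k}$ and $\chi_{1,k}$ to $\chi_{2,k}$. In particular, $\|v_k\chi_1v_k^*-\chi_2\|\le2\|\varphi_k-\varphi_A\|\to0$. Connes cocycles depend continuously on the state, so with $r=r_2-r_1$ we get
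\begin{equation}\label{eq:vk}
v_k\phi_1(a)v_k^*\to\phi_2(a),\qquad v_ku_1(t)\delta_t(v_k^*)\to e^{irt}u_2(t)\qquad*\text{-strongly}.
\end{equation}

Approximate $v_k$ by contractions from $Q_B^\infty$, and average these over $t\in[0,1]$ under the maps $x\mapsto e^{irt}u_2(t)\delta_t(x)u_1(t)^*$. The resulting contractions have a common modulus of continuity and are $*$-strongly asymptotic to $v_k$. Now pick one suitable term from a representing sequence of each. This gives an infinite set of indices, inside any prescribed member of $\CU$, and along it a unitary $y\in Q_B^\infty$ that satisfies the relations \eqref{eq:vk} exactly. Along this set $W_2^*yW_1$ is a unitary of $\CS_\infty$ of energy $-r$, so $r=0$ by Lemma~\ref{lem:blocks}(i). Since $\CU$ is arbitrary, every subsequence has a further subsequence along which such a $y$ exists, with a fixed modulus of continuity. Hence $y$ exists along the whole sequence.

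The unitary $z=W_2^*yW_1$ has energy $0$ and commutes with $A$. Let $\tilde z$ be its lift from Lemma~\ref{lem:patch}. Then $W_2\tilde zW_1^*\in\CS_0$ conjugates $(\phi_1,u_1)$ to $(\phi_2,u_2)$. Its image in $\CS_\infty$ is $y$, so it lies in $Q_B$ by Lemma~\ref{lem:Q}.
\end{proof}

\section{Classification of Weyl flows}\label{sec:lift}

We now lift morphisms from $Q_B$ to $B_\infty$. In this section $(A,\alpha)$ is a Weyl flow with the state $\omega$ of (W2), or else $A=\cn$.

\begin{definition}
A unital cocycle morphism $(\bar\phi,\bar u):A\to Q_B$ is \emph{large} if, for every finite $F\subseteq A$, $\eps>0$ and $n\ge1$, there are $\lambda\in\rn$ and $w\in M_{1,n}(Q_B)$ such that
\[
\|w^*\bar\phi(a)w-\omega(a)1_n\|\le\eps\quad(a\in F),\qquad\|\bar u_t\delta_t(w)-e^{i\lambda t}w\|\le\eps\quad(|t|\le1).
\]
\end{definition}

The inclusion $B\to Q_B$ is large by (W2). A standard morphism is also large. Indeed, take $w=\bar\phi(w_A)y$, where the row $w_A$ over $A$ and the isometry $y\in B$ come from (W2), and $y$ has large energy $\lambda'$ up to $\eps$. Then $y$ is within $O(\eps)$ of an element with spectrum in $[\lambda'-1,\lambda'+1]$. As $c_t-1$ is compact and $D_B$ is bounded below, $\|(c_t-1)y\|=O(\eps)$ for $|t|\le1$ when $\lambda'$ is large.

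Let $A^\dagger=A\oplus\cn$ be the unitization, and let $\omega_\infty$ be its character that vanishes on $A$. Let $(\omega_k,\mu_k)$ run through $\{\omega,\omega_\infty\}\times\mathbb Q$, taking each value infinitely often. Let $(\CH_0,\eta_0)$ be the direct sum of the covariant GNS representations of the $\omega_k$, normalized so that the cyclic vector $\Omega_k$ has energy $\mu_k$.

\begin{lemma}\label{lem:dom}
Let $C$ be a separable algebra with a flow and let $(Y,\eta)$ be an $A$-$C$ correspondence. There are adjointable isometries $V_n:Y\to\CH_0\otimes C$ that asymptotically intertwine, in operator norm, the actions of $A$ and the flows, uniformly for $t$ in compact sets.
\end{lemma}

\begin{proof}
Let $(\CH',\pi)$ be the infinite multiple of the GNS representations of $\omega$ and $\omega_\infty$, which is faithful on $A^\dagger$. Write $U_t$ and $U'_t$ for the flows on $Y$ and $\CH'\otimes C$. Since $A$ is nuclear, Kasparov's theorem \cite{Ka1} gives adjointable isometries $V:Y\to\CH'\otimes C$ with $\|V\eta(a)-(\pi(a)\otimes1)V\|$ arbitrarily small on any compact set of $a$.

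For a compactly supported unit vector $\xi\in L^2(\rn)$, put $(\tilde Vy)(s)=\xi(s)U'_sVU_{-s}y$. This is an adjointable isometry into $L^2(\rn)\otimes\CH'\otimes C$, which carries the flow $U'$ tensored with translation. It intertwines the flows at time $t$ up to $\|\xi(\cdot-t)-\xi\|$. It intertwines $a$ up to the largest error of $V$ on the elements $\alpha_{-s}(a)$ with $s$ in the support of $\xi$. Choose first $\xi$ and then $V$. Finally, round the generator of translation to a fine rational grid. This identifies $L^2(\rn)\otimes\CH'$ with a subrepresentation of $\CH_0$, with a small error in the flow.
\end{proof}

Fix a large morphism $(\bar\phi,\bar u)$ and a cocycle $u$ in $B_\infty$ lifting $\bar u$. Put $\bE=M_2(B_\infty)$ and $\bJ=M_2(J_B)$, with the entrywise flow $\delta'_t=\Ad u_t\circ\delta_t$. Let $q:\bE\to M_2(Q_B)$ be the quotient map, and let $\rho=\bar\phi\oplus0$.

We consider separable unital $\delta$-invariant subalgebras $\bE_1\subseteq\bE$ that contain all $u_t$ and satisfy $\rho(A)\subseteq q(\bE_1)$. We put $\bJ_1=\bE_1\cap\bJ$, and $x_a$ denotes any element of $\bE_1$ with $q(x_a)=\rho(a)$. For a correspondence $(Y,\eta)$ from $A$ to $(\bJ_1,\delta')$, let
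\[
\bE_Y=\{(a,\,x_a\oplus\eta(a)+T):a\in A,\ T\in\CK(\bJ_1\oplus Y)\}\subseteq A\oplus\CL(\bJ_1\oplus Y).
\]
The next lemma says that $\bJ$ absorbs every such $Y$.

\begin{lemma}\label{lem:absorb}
There is an equivariant homomorphism $\iota:\bE_Y\to\bE$ that maps $\CK(\bJ_1\oplus Y)$ into $\bJ$ and satisfies $\iota(a,x_a\oplus\eta(a))=x_a$.
\end{lemma}

\begin{proof}
Extend $\rho$ unitally to $A^\dagger$. We claim that for each $k$ there is $v_k\in\bJ$ such that
\begin{equation}\label{eq:v}
bv_k=0,\qquad v_k^*x_av_kb=\omega_k(a)b,\qquad u_t\delta_t(v_k)=e^{i\mu_kt}v_k\qquad(a\in A^\dagger,\ b\in\bJ_1).
\end{equation}
By the diagonal argument, it is enough to solve these equations approximately. Take $w\in M_{1,2N}(Q_B)$ and $\lambda$ from largeness, with $N$ as in (W3). Regard $w$ as a row of $N$ elements of $M_2(Q_B)$, supported in the first matrix row if $\omega_k=\omega$ and in the second otherwise. Lift it to a row $\tilde w$ over a separable $\delta$-invariant algebra $\bE_2\supseteq\bE_1$.

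Averaging an approximate unit over long time intervals and using the diagonal argument, we find a positive contraction $e\in J_B$ of energy $0$ that acts as a unit on $\bE_2\cap\bJ$. Let $z$ be the column given by (W3) for $e$ and the energy $\mu_k-\lambda$, its entries acting diagonally on $M_2$. Since $\bE_2\cap\bJ$ annihilates $z$, we have $\|yz\|\le\|q(y)\|$ for every matrix $y$ over $\bE_2$. Apply this to $\tilde w^*x_a\tilde w-\omega_k(a)1$ and to $u_t\delta_t(\tilde w)-e^{i\lambda t}\tilde w$. It shows that $\tilde wz$ solves \eqref{eq:v} approximately, which proves the claim. By enlarging $\bE_1$ to contain $v_1,\dots,v_{k-1}$ at the $k$-th step, we also arrange that $v_l^*\bE_1v_k=0$ for $l\ne k$.

Now $\eta_0(a)\Omega_k\otimes b\mapsto x_av_kb$ defines an isometric bimodule map $\CH_0\otimes\bJ_1\to\bJ$ whose range is annihilated on the left by $\bJ_1$. It carries the flow of $\CH_0\otimes(\bJ_1,\delta)$ to $x\mapsto u_t\delta_t(x)$. If $U_t$ is the flow of $Y$, then $y\mapsto U_t(y)u_t$ makes $Y$ a correspondence over $(\bJ_1,\delta)$. Lemma~\ref{lem:dom} and the diagonal argument therefore give a right module map $j:Y\to\bJ$ with
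\[
j(y)^*j(y')=\langle y,y'\rangle,\quad\bJ_1j(y)=0,\quad x_aj(y)=j(\eta(a)y),\quad\delta'_t(j(y))=j(U_ty).
\]
Extend it by $j(b\oplus y)=b+j(y)$. This extension preserves inner products, so it induces an equivariant homomorphism $j_*:\CK(\bJ_1\oplus Y)\to\bJ$ that is the inclusion on $\bJ_1$. Put $\iota(a,x_a\oplus\eta(a)+T)=x_a+j_*(T)$.
\end{proof}

By a \emph{lift} we mean a cocycle morphism $(\phi,v):(A,\alpha)\to(\bE,\delta')$ with $q\circ\phi=\rho$ and $q(v_t)=1$.

\begin{proposition}\label{prop:lift}
Two lifts with the same class in $KK(A,\bE)$ are conjugate by a unitary in $1+\bJ$. Every class in $KK(A,\bE)$ is the class of a lift.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:KK}, the map $KK(A,\bJ)\to KK(A,\bE)$ is bijective. So two lifts with the same class form a Cuntz pair whose class vanishes in $KK(A,\bJ_1)$, for some $\bE_1$ containing them. Apply Theorem~\ref{thm:GS}, and then apply the map $\iota$ for the resulting $Y$. We obtain unitaries in $1+\bJ$ that approximately conjugate one lift to the other. The diagonal argument gives the first statement.

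Next we construct one equivariant lift. By Corollary~\ref{cor:KK}, we can choose $\bE_1$ so that $\rho$ has class zero in $KK(A,C)$, where $C=q(\bE_1)$. Theorem~\ref{thm:GS} gives asymptotically invariant unitaries $w_n\in1+\CK(C\oplus Y)$ that asymptotically conjugate $\rho\oplus\eta$ to $0\oplus\eta$. Replace $w_n$ by $1+(1\oplus V)(w_n-1)(1\oplus V)^*$, with $V$ from Lemma~\ref{lem:dom}. We may then assume that $Y=\CH_0\otimes C$ and $\eta=\eta_0\otimes1$, a representation that lifts to $\CH_0\otimes\bE_1$.

Lift $w_n$ to a contraction in $1+\CK(\bE_1\oplus(\CH_0\otimes\bE_1))$ and average it over a long time interval. For large $n$, this gives an almost invariant contraction $x$ whose image is close to $w_n$. The unitary
\[
Z=\begin{pmatrix}x&-(1-xx^*)^{1/2}\\(1-x^*x)^{1/2}&x^*\end{pmatrix}
\]
is almost invariant and is a compact perturbation of $1$. Its image is close to $w_n\oplus w_n^*$. Put $\eta'=(\eta_0\otimes1)\oplus0$, with $0$ acting on the second copy of the module. Then $a\mapsto Z^*(0\oplus\eta'(a))Z$ is an almost equivariant homomorphism. It differs from $x_a\oplus\eta'(a)$ by a compact operator over $\bE_1$ whose image over $C$ is small. So it is close to $x_a\oplus\eta'(a)+T_a$, with $T_a$ compact over $\bJ_1$. Applying $\iota$, we get maps $A\to\bE$ that lift $\rho$ and are approximately equivariant homomorphisms, to any prescribed accuracy on finite sets. The diagonal argument gives an equivariant lift $\phi_0$.

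Finally let $\kappa\in KK(A,\bE)$. For a suitable $\bE_1\supseteq\phi_0(A)$, the class $\kappa-[\phi_0]$ is represented by a Cuntz pair $(\eta_\pm,y^\pm)$ on $\ell^2\otimes\bJ_1$. Let $Y$ be this module, with the representation $\eta_-$ and the flow twisted by $y^-$. Then $\phi_0\oplus\eta_+$, with the cocycle $1\oplus y^+(y^-)^*$, is a cocycle morphism into $\bE_Y$. Its composition with $\iota$ is a lift. Since $\iota\circ(\phi_0\oplus\eta_-)=\phi_0$ and $\iota$ is the inclusion on $\bJ_1$, this lift has class $[\phi_0]+[\eta_+,\eta_-]=\kappa$.
\end{proof}

\begin{corollary}\label{cor:eu}
Let $(\bar\phi,\bar u):A\to Q_B$ be large.
\begin{enumerate}[(i)]
\item Every $\kappa\in KK(A,B_\infty)$ with $\kappa_*[1]=[1]$ is the class of a unital cocycle morphism $A\to B_\infty$ whose image in $Q_B$ is $(\bar\phi,\bar u)$.
\item Let $(\phi,u)$ and $(\psi,v)$ be unital cocycle morphisms $A\to B_\infty$ with the same class. Suppose that the image of $(\phi,u)$ is $(\bar\phi,\bar u)$ and that the image of $(\psi,v)$ is unitarily equivalent to it. Then $(\phi,u)$ and $(\psi,v)$ are unitarily equivalent.
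\end{enumerate}
\end{corollary}

\begin{proof}
(i) Take a lift of class $\kappa$. Its restriction to $\cn1$ has the same class as the lift $(1\oplus0,1)$ of $\rho|_{\cn1}$. By Proposition~\ref{prop:lift} for $\cn$, we can conjugate it so that it sends $1$ to $1\oplus0$ and has trivial cocycle. Its first corner, with the cocycle $u$, is the required morphism.

(ii) Let $\bar w$ conjugate the image of $(\psi,v)$ to $(\bar\phi,\bar u)$. By Corollary~\ref{cor:KK}, $\bar w\oplus1$ lifts to a unitary of $\bE$. Conjugate $(\psi\oplus0,v\oplus u)$ by it. With respect to $\delta'$, the result and $(\phi\oplus0,u\oplus u)$ are lifts with the same class. So some unitary conjugates $(\psi\oplus0,v\oplus u)$ to $(\phi\oplus0,u\oplus u)$. It commutes with $1\oplus0$, and we take its first corner.
\end{proof}

\begin{theorem}\label{thm:abstract}
Let $(A,\alpha)$ and $(B,\delta)$ be Weyl flows of the same type. For every invertible $\kappa\in KK(A,B)$ with $\kappa_*[1]=[1]$, there is a cocycle conjugacy $(A,\alpha)\to(B,\delta)$ that induces $\kappa_*$ on K-theory.
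\end{theorem}

\begin{proof}
Write $i_A:A\to A_\infty$ and $i_B:B\to B_\infty$ for the inclusions. By Corollary~\ref{cor:eu}(i), a standard morphism lifts to a unital cocycle morphism $A\to B_\infty$ of class $\kappa\otimes[i_B]$. Its reindexings are spatial and have the same class. So they are unitarily equivalent to it, by Proposition~\ref{prop:unique} and Corollary~\ref{cor:eu}(ii). Theorem~\ref{thm:inter}(i) now gives a spatial morphism $(\phi,u):A\to B$ with $[i_B\phi]=\kappa\otimes[i_B]$. In the same way, we get a spatial morphism $(\psi,v):B\to A$ with $[i_A\psi]=\kappa^{-1}\otimes[i_A]$.

The map $\psi$ induces $\psi_\infty:B_\infty\to A_\infty$, and
\[
[i_A\psi\phi]=[\psi_\infty i_B\phi]=\kappa\otimes[i_A\psi]=[i_A].
\]
The composition $A\to A$ is spatial, and the identity is spatial and large. By Proposition~\ref{prop:unique} and Corollary~\ref{cor:eu}(ii), they are unitarily equivalent in $A_\infty$. So the composition is approximately inner, and by symmetry so is the other one. Apply Theorem~\ref{thm:inter}(ii). Since $i_B$ is injective on K-theory, $\phi_*=\kappa_*$.
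\end{proof}

\section{Generalized gauge actions}\label{sec:gauge}

Fix a non-lattice weighted system $(\Gamma,H)$, and write $\beta=\beta_c$. Let $\varphi$ be the state given by $\tilde\nu$ and the conditional expectation $\CO_d\to C(\Sigma_d)$. It is a $\beta$-KMS state, which we also regard as a state on $\CO_\Gamma$ and $\CT_\Gamma$.

\begin{lemma}\label{lem:dense}
For every word $u$, $y\in K$ and $\eps>0$, the numbers $S_{uw}(y)$, as $w$ runs over all words, are $\eps$-dense in a half-line $[E_0,\infty)$.
\end{lemma}

\begin{proof}
Choose words $v_1,\dots,v_l$ whose periods $\ell_i$ generate a group that meets $(0,\eps/2)$. For every $n_0$, the sums $\sum n_i\ell_i$ with all $n_i\ge n_0$ are $\eps/2$-dense in a half-line. By the Dini condition, $S_{v_i^n}-n\ell_i$ converges uniformly as $n\to\infty$. Hence $S_{uv_1^{n_1}\cdots v_l^{n_l}}(y)-\sum n_i\ell_i$ converges as $\min n_i\to\infty$, and the result follows.
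\end{proof}

The next result is a renewal theorem of the kind proved by Kesten \cite{Ke} and Lalley \cite{La}. We give a proof, by the classical maximum principle argument, because our potentials are only Dini-continuous and we count paths rather than words.

\begin{proposition}\label{prop:renewal}
There is a function $c$ on $K$, bounded above and bounded away from $0$, such that, uniformly in $y\in K$,
\begin{equation}\label{eq:renewal}
e^{-\beta E}\sum_{\mu\text{ from }y}G_0(r(\mu),S(\mu)-E)\longrightarrow c(y)\iint G_0(x,s)\,\beta e^{\beta s}\,d\nu(x)\,ds
\end{equation}
for $G_0\in C_c(K\times\rn)$, and $e^{-\beta E}\Tr(\pi_y(x)1_{[0,E]}(D_y))\to c(y)\varphi(x)$ for $x\in\CT_\Gamma$.
\end{proposition}

\begin{proof}
Let $(x_n)$ be the Markov chain that moves from $y$ to $\gamma_j(y)$ with probability $p_j(y)=e^{-\beta S_j(y)}k(\gamma_jy)/k(y)$. The measure $k\nu$ is stationary. Let $S^{(n)}$ be the energy of the first $n$ steps. Put $G(x,s)=e^{\beta s}G_0(x,s)/k(x)$ and
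\[
U(y,E)=\mathbb E_y\sum_{n\ge0}G(x_n,S^{(n)}-E).
\]
The sum has a bounded number of non-zero terms. So $U$ is bounded, and it is uniformly continuous by \eqref{eq:dini}. It satisfies
\begin{equation}\label{eq:U}
U(y,E)=G(y,-E)+\sum_jp_j(y)U(\gamma_jy,E-S_j(y)).
\end{equation}
Hence every limit point $V(y,s)$ of $U(y,E+s)$ as $E\to\infty$ is a bounded, uniformly continuous solution of the homogeneous equation.

Such a $V$ is constant. After smoothing in $s$, we may assume that $V'=\partial_sV$ is another such solution. Suppose that $M=\sup V'>0$. Passing to a limit of translates, we may assume that $V'(y_0,0)=M$. Then $V'(\gamma_wy_0,-S_w(y_0))=M$ for all $w$. Apply Lemma~\ref{lem:dense} with a long word $u$. By uniform continuity, $V'(\gamma_uy_0,\cdot)\ge M/2$ on a half-line, which is impossible as $V$ is bounded. The same applies to $-V$, so $V$ depends only on $y$. The set where it is maximal is closed and invariant under all $\gamma_j$, so it is $K$.

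To find the constant, put
\[
Z(E)=\int_K\sum_jp_j(y)\int_{E-S_j(y)}^EU(\gamma_jy,s)\,ds\ k(y)\,d\nu(y).
\]
By stationarity and \eqref{eq:U}, $Z'(E)=\int G(y,-E)k\,d\nu$, and $Z$ vanishes near $-\infty$. So $U(\cdot,E)$ converges uniformly to $\ell^{-1}\iint Gk\,d\nu\,ds$, where $\ell=\int\sum_jp_jS_jk\,d\nu$.

We now account for branching. Choose two words of the same length $L$ whose maps have disjoint ranges, and fix $x\in K$. As the maps are injective, every word $w$ has an extension $wv$ with $|v|=L$ and $x\notin\gamma_{wv}(K)$. By \eqref{eq:dini}, $\tilde\nu[wv]/\tilde\nu[w]$ is bounded away from $0$ for $|v|=L$, and the probability that the chain follows $w$ is at most a constant times $\tilde\nu[w]$. Hence $\nu$ has no atoms and, for some $\vartheta<1$,
\[
\sup_y\mathbb P_y(x_n\in C_\Gamma)=O(\vartheta^n).
\]
Let $m_n$ be the number of words that represent the path $(x_n,\dots,x_0)$. It increases only at visits to $C_\Gamma$, each time by a factor at most $d$. By Jensen's inequality, $\mathbb E_y[m_\infty^{-1}]$ is bounded away from $0$.

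The left side of \eqref{eq:renewal} equals $k(y)\mathbb E_y\sum_nm_n^{-1}G(x_n,S^{(n)}-E)$. For large $E$, replacing $m_n$ by $m_{n_0}$ changes this by $O(\vartheta^{n_0})$. The Markov property at time $n_0$ then gives \eqref{eq:renewal}, with $c(y)=k(y)\mathbb E_y[m_\infty^{-1}]/(\beta\ell)$.

For the last claim it suffices to take $x=s_\xi s_\zeta^*$, with $\xi\in X^{\otimes p}$ and $\zeta\in X^{\otimes q}$. If $p\ne q$, both sides vanish. If $p=q$, the trace is $\sum_\mu G_0(r(\mu),S(\mu)-E)$, where
\[
G_0(x,s)=\sum_{|u|=p}\xi_u(x)\bar\zeta_u(x)\,1_{s+S_u(x)\le0}.
\]
Formula \eqref{eq:renewal} extends to this $G_0$ by squeezing and summing a geometric tail. The limit is $c(y)\sum_u\int\xi_u\bar\zeta_ue^{-\beta S_u}d\nu=c(y)\varphi(s_\xi s_\zeta^*)$.
\end{proof}

Apart from the type of the factor, the following is proved in \cite{dC2}, where the critical case uses the escape condition.

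\begin{proposition}\label{prop:KMS}
For $\beta'>\beta$, the extreme $\beta'$-KMS states on $\CO_\Gamma$ are the Gibbs states of the $\pi_b$, $b\in B_\Gamma$. The state $\varphi$ is the only $\beta$-KMS state, and it generates a III$_1$ factor.
\end{proposition}

\begin{proof}
Let $\tau$ be the measure of a $\beta'$-KMS state with $\beta'\ge\beta$, and put $\Lambda=(\CL'_{\beta'})^*$ and $\tau_0=\tau-\Lambda\tau$. The series $\sum_n\Lambda^n\tau_0$ is dominated by $\tau$ and has mass $\int\Tr e^{-\beta'D_b}d\tau_0(b)$. If $\beta'>\beta$, then $\Tr e^{-\beta'D_y}$ is bounded in $y$ by Proposition~\ref{prop:renewal}. So $\Lambda^n\tau\to0$ and $\tau=\sum_n\Lambda^n\tau_0$, which is a mixture of the Gibbs states. If $\beta'=\beta$, these traces are infinite, so $\tau_0=0$. Then $\int(\CL_\beta k-\CL'_\beta k)\,d\tau=0$, which forces $\tau(C_\Gamma)=0$. Thus $\CL_\beta^*\tau=\tau$ and $\tau=\nu$.

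By uniqueness, $\varphi$ generates a factor. We have $s_if\in\CO_\Gamma$ for $f\in C_0(K\setminus C_\Gamma)$, and $\nu(C_\Gamma)=0$. So this factor is also the one generated by $\CO_d$, that is, the factor of the orbit relation of the shift on $(\Sigma_d,\tilde\nu)$. We compute its ratio set.

Let $\lambda\in\rn$ and $\eps>0$. Choose words $a$ and $b$ so long that $\Omega$ is at most $\eps$ on distances within $\gamma_a(K)$ and within $\gamma_b(K)$. By Lemma~\ref{lem:dense}, there are words $u=au'b$ and $v=av'b$ such that $S_v-S_u$ is within $\eps$ of $\lambda$ at some point. By \eqref{eq:dini}, $|S_{wv}-S_{wu}-\lambda|\le4\eps$ everywhere, for every word $w$. The cylinders $[wu]$ and $[wv]$ occupy a proportion of $[w]$ that is bounded below independently of $w$. A set of positive measure has density close to $1$ in some $[w]$. It therefore contains a non-null set of pairs $(wuz,wvz)$. So $e^{-\beta\lambda}$ is in the ratio set, and the factor is of type III$_1$.
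\end{proof}

Call an open interval $I$ \emph{short} if its length is less than $S_-$. Let $Y_I\subseteq\CF$ be the submodule of sections that vanish on the paths with energy outside $I$. No path with energy in $I$ is a proper terminal segment of another, so $s_\xi^*s_\zeta=\langle\xi,\zeta\rangle$ for $\xi,\zeta\in Y_I$. Consequently, for short $I$ and $I'$, the formula $|\xi\rangle\langle\zeta|\mapsto s_\xi s_\zeta^*$ defines an equivariant contraction $\Theta:\CK(Y_I,Y_{I'})\to\CO_\Gamma$ with $\Theta(R)^*\Theta(R')=\Theta(R^*R')$.

\begin{proposition}\label{prop:W2}
The algebra $\CO_\Gamma$ is simple and purely infinite, and $\sigma^H$ satisfies \emph{(W2)}.
\end{proposition}

\begin{proof}
Let $x\in\Sigma_d$ be a point that is not eventually periodic. Let $\omega_x$ be the conditional expectation onto $C(\Sigma_d)$ followed by evaluation at $x$. It is an invariant state, and $\|s_u^*as_u-\omega_x(a)\|\to0$ for $a\in\CO_d$ as $u$ runs through the prefixes of $x$. Extend a long prefix to $n$ distinct words $u_i$ of the same length.

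By injectivity, for all but finitely many points $y'$ the paths from $y'$ represented by the $u_i$ avoid $C_\Gamma$, so that no other words represent them. Let $O$ be a non-empty open set of such points, and let $I=(\lambda-\eps,\lambda+\eps)$ be short. For all large $\lambda$, \eqref{eq:renewal} shows that from every $y\in K$ there is a path ending in $O$ whose continuation by $u_i$ has energy in $I$. These continued paths form an open set. Normalizing a positive function on this set, we get $\zeta_i\in Y_I$ with $\langle\zeta_i,\zeta_i\rangle=1$. Then $s_{\zeta_i}$ is an isometry with range under $s_{u_i}s_{u_i}^*$, and the row $w=(s_{\zeta_1},\dots,s_{\zeta_n})$ has energy $\lambda$ up to $\eps$. This proves (W2) for $\omega_x$.

If $a\ge0$ is non-zero, then $\omega_x(a)>0$ for some such $x$. Then $w^*aw$ is invertible for a suitable isometry $w$. So $\CO_\Gamma$ is simple and purely infinite.
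\end{proof}

Suppose from now on that $m=|B_\Gamma|\ge1$. By Propositions~\ref{prop:renewal} and~\ref{prop:KMS}, the representations $\pi_b$, with constants added to the $D_b$, make $(\CO_\Gamma,\sigma^H)$ a Weyl system of type $(\beta,m)$. It satisfies (W1) and (W2).

\begin{proposition}\label{prop:W3}
The flow $\sigma^H$ satisfies \emph{(W3)}, and so it is a Weyl flow.
\end{proposition}

\begin{proof}
Let $(e_n)$ be self-adjoint contractions representing an element of $J_{\CO_\Gamma}$ of energy $0$. Fix $\lambda\in\rn$ and a small $\theta>0$. For every large $n$, writing $e=e_n$, we shall construct positive elements $g_0,\dots,g_r$ with sum $1$ and energy $0$ up to $O(\theta)$. For each $g=g_i$ we shall also construct a column $z$ with $\dim K+1$ entries such that
\begin{equation}\label{eq:goal}
\|z^*z-g^{1/2}e^2g^{1/2}\|=O(\theta),\qquad\|ez\|=O(\theta),\qquad z\text{ has energy }\lambda\text{ up to }O(\theta).
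\end{equation}
The number $r$ and the implied constants will depend only on $(\Gamma,H)$.

This suffices. Letting $\theta\to0$ slowly with $n$, the relations become exact in the sequence algebra. Put $x=eg^{1/2}$, so that $z^*z=x^*x$. The column $z'=\lim_{\eps\to0}z(x^*x+\eps)^{-1/2}x^*$ has energy $\lambda$ and satisfies $ez'=0$ and $z'^*z'=ege$. Summing over $g$ gives $e^2$.

After a perturbation that tends to $0$ with $n$, we may assume that $e$ lifts to a self-adjoint contraction $\tilde e\in\CT_\Gamma$ with spectrum in $[-\theta/2,\theta/2]$, lying in the closed span of elements $s_\xi s_\zeta^*$ of bounded length. Then $es_\xi=s_{\tilde e\xi}$ whenever $\xi$ is supported at sufficiently high energy.

\emph{Step 1: the fibres.} Let $p_l$ be the spectral projections of $D_y$ of mesh $\theta$. By Proposition~\ref{prop:renewal}, there is $c_\theta>0$ such that $\rank p_l\ge c_\theta e^{\beta l\theta}$ for all $y$ and all large $l$. Given $\eps>0$, for large $n$ we have
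\[
\Tr(\pi_y(\tilde e^2)p_l)\le\eps e^{\beta l\theta}.
\]
This holds for all $l$ when $y\in B_\Gamma$, because $\|e\|_2$ is small. It holds for all $y$ and all $l\ge l_0(e)$ by Proposition~\ref{prop:renewal}, because $\varphi(e^2)$ is small.

Let $q_l\le p_l$ be the spectral projection of $p_l\pi_y(\tilde e^2)p_l$ for $(\theta^2,1]$. In these ranges of $l$ we have $\rank q_l\le\eps\theta^{-2}e^{\beta l\theta}$. Put $s=\lfloor\lambda/\theta\rfloor$. If $\eps$ is small in terms of $\theta$ and $\lambda$, then either $q_l=0$, or $l$ is large and $\rank q_l\le\rank(p_{l+s}-q_{l+s})$. Let $V_y$ be a partial isometry that maps the range of $q_l$ into that of $p_{l+s}-q_{l+s}$, for all $l$ if $y\in B_\Gamma$ and for $l\ge l_0+|s|$ otherwise.

The operator $\pi_y(\tilde e^2)$ is block tridiagonal. Separating even and odd $l$ gives $\|\pi_y(\tilde e)(1-\sum_lq_l)\|\le2\theta$. So $T_y=V_y\pi_y(\tilde e)$ has spectrum within $O(\theta)$ of $\lambda$, and
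\begin{equation}\label{eq:T}
\|\pi_y(\tilde e)T_y\|=O(\theta),\qquad\|(T_y^*T_y-\pi_y(\tilde e^2))\Pi\|=O(\theta).
\end{equation}
Here $\Pi=1$ if $y\in B_\Gamma$, and otherwise $\Pi=1_{[E-S_-,\infty)}(D_y)$ for a large $E$ that is independent of $y$. We fix $E$ so large that also $es_\xi=s_{\tilde e\xi}$ at energies above $E-S_--|\lambda|-1$.

\emph{Step 2: the partition.} Let $\chi$ be a continuous increasing function that is $0$ on $(-\infty,E]$ and $1$ on $[E+1,\infty)$. For a path $\mu$ of positive length, let $\mu'$ be its longest proper terminal segment, and put $\varrho(\mu)=\chi(S(\mu))-\chi(S(\mu'))$. Put $\varrho=0$ on paths of length zero. The sum of $\varrho$ over the terminal segments of $\mu$ is $\chi(S(\mu))$. Since $\varrho$ is supported at energies in $[E,E+1+S_+]$, we can write $\varrho=\varrho_1+\dots+\varrho_r$, where $\varrho_i\ge0$ is continuous and supported at energies in an interval $I_i$ of length $S_-/2$.

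Let $\kappa$ run through an increasing approximate unit of $\CK(\CF)$, averaged over a long time interval so that it is almost invariant. Put
\[
b_i=\varrho_i^{1/2}\kappa\varrho_i^{1/2}\in\CK(Y_{I_i}),\qquad g_i=\Theta(b_i),\qquad g_0=1-\sum_{i\ge1}g_i.
\]
Consider any representation of $\CO_\Gamma$ on a Hilbert space $\CH$, and let $\CH^0$ be the joint kernel of the $s_\xi^*$, $\xi\in X$. By covariance, $C(K)$ acts on $\CH^0$ through $C(B_\Gamma)$. For every $p$,
\[
\CH=\bigoplus_{j<p}(X^{\otimes j}\otimes\CH^0)\ \oplus\ (X^{\otimes p}\otimes\CH).
\]
Take $pS_->E+1$. As $\kappa$ increases, $\sum_{i\ge1}g_i$ increases to the operator that acts on each summand as multiplication by $\chi\circ S$. On the last summand this is $1$, and $\CF\otimes\CH^0$ is a sum of copies of the $\pi_b$. So $g_0\ge0$, and $g_0$ decreases in $\CO_\Gamma^{**}$ to an element below the finite rank projection $P=\bigoplus_{b\in B_\Gamma}1_{[0,E+1]}(D_b)$. By Dini's theorem on the state space,
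\begin{equation}\label{eq:excise}
\lim_\kappa\|xg_0^{1/2}\|\le\|xP\|\qquad(x\in\CO_\Gamma).
\end{equation}

\emph{Step 3: low energies.} By Kaplansky's theorem, there is a contraction $z_0\in\CO_\Gamma$ that is $*$-strongly close to $\bigoplus_{b\in B_\Gamma}T_b$. By \eqref{eq:T}, we can make $\|xP\|=O(\theta)$ when $x$ is $z_0^*z_0-e^2$, $ez_0$, or $\sigma^H_t(z_0)-e^{i\lambda t}z_0$ with $|t|\le1$. These elements form a compact set. By \eqref{eq:excise}, $z=z_0g_0^{1/2}$ satisfies \eqref{eq:goal} for $g_0$ once $\kappa$ is large. Fix such a $\kappa$.

\emph{Step 4: high energies.} Fix $i\ge1$, and let $I'$ be a short interval containing a neighbourhood of $I_i+\lambda$ of size $S_-/8$. For $y\in K$, the operator $T_yb_i(y)^{1/2}$ is the fibre at $y$ of some $R_y\in\CK(Y_{I_i},Y_{I'})$. By \eqref{eq:T}, the compact operators
\[
R_y^*R_y-b_i^{1/2}\tilde e^2b_i^{1/2},\qquad\tilde eR_y,\qquad\sigma^H_t(R_y)-e^{i\lambda t}R_y\quad(|t|\le1)
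\]
have norm $O(\theta)$ in the fibre at $y$. Fibre norms of compact operators are continuous, so this persists on a neighbourhood of $y$.

Refine these neighbourhoods to a finite open cover that splits into $\dim K+1$ families of disjoint sets. Take a subordinate partition of unity $(f_l)$, with $f_l$ supported in the neighbourhood of $y_l$. For each family form $R=\sum_lR_{y_l}f_l^{1/2}$, the sum running over that family. Let $z$ be the column of the elements $\Theta(R)$. We have $e\Theta(R)=\Theta(\tilde eR)$ and $g_i^{1/2}e^2g_i^{1/2}=\Theta(b_i^{1/2}\tilde e^2b_i^{1/2})$, so $z$ satisfies \eqref{eq:goal} for $g_i$.
\end{proof}

We can now state the classification of generalized gauge actions.

\begin{theorem}\label{thm:main}
Let $(\Gamma,H)$ and $(\Gamma',H')$ be non-lattice weighted systems, each with at least one branched point. The generalized gauge actions $\sigma^H$ on $\CO_\Gamma$ and $\sigma^{H'}$ on $\CO_{\Gamma'}$ are cocycle conjugate if and only if the following three conditions hold:
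\begin{enumerate}[(i)]
\item they have the same critical inverse temperature;
\item $|B_\Gamma|=|B_{\Gamma'}|$;
\item $(K_0(\CO_\Gamma),[1],K_1(\CO_\Gamma))\cong(K_0(\CO_{\Gamma'}),[1],K_1(\CO_{\Gamma'}))$.
\end{enumerate}
In that case, every isomorphism in \emph{(iii)} is induced by a cocycle conjugacy.
\end{theorem}

\begin{proof}
A cocycle conjugacy gives (iii). At each inverse temperature it also gives a bijection between the extreme KMS states that preserves the factors they generate (see \cite{Ki} and \cite[\S10.4]{Th}). By Proposition~\ref{prop:KMS}, $\beta_c$ is the largest inverse temperature with an extreme KMS state that is not of type I, and $|B_\Gamma|$ is the number of extreme KMS states above it. So (i) and (ii) hold.

Conversely, by (i), (ii) and Proposition~\ref{prop:W3}, the two actions are Weyl flows of the same type. By the UCT, an isomorphism in (iii) is induced by an invertible KK-class. Apply Theorem~\ref{thm:abstract}.
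\end{proof}

\begin{example}[Tent map]
Let $K=[0,1]$, $\gamma_1(y)=y/2$ and $\gamma_2(y)=1-y/2$. The only branched point is $1/2$. The ideal $C_0(K\setminus\{1/2\})$ has trivial K-theory, so the Pimsner exact sequence \cite{Kat} gives the invariant $(\mathbb Z,1,0)$. Thus two non-lattice generalized gauge actions for the tent map are cocycle conjugate exactly when they have the same $\beta_c$. Replacing $h_j$ by $h_j^s$ rescales time and divides $\beta_c$ by $s$. So, up to the unit of time, there is only one such flow. One choice is $h_1(x)=h_2(x)=\exp(1+\sqrt2\,x)$, whose periods include $1$ and $1+2\sqrt2/3$.
\end{example}

\begin{example}[Cubes]
On $K=[0,1]^n$, take the maps $y\mapsto(y+v)/2$ for $v\in\{0,1\}^n$, together with $y\mapsto y/4$. The origin is the only branched value and the only branched point, and as above the K-theoretic invariant is $(\mathbb Z,1,0)$. The potentials $h_j(x)=\exp(1+\sqrt2\,x_1)$ are non-lattice. After rescaling time, the resulting flow is cocycle conjugate to the flow of the previous example. So the cocycle conjugacy class does not even detect the dimension of the self-similar set.
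\end{example}

\begin{example}[Finitely generated K-theory]
Suppose that $K_*(C(K))$ is finitely generated. Taking Euler characteristics in the Pimsner sequence gives $\rank K_0(\CO_\Gamma)-\rank K_1(\CO_\Gamma)=|B_\Gamma|$. So for such attractors condition (ii) follows from (iii). Two flows as in Theorem~\ref{thm:main} are then cocycle conjugate if and only if the algebras are isomorphic and the critical inverse temperatures agree.
\end{example}

\end{document}
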